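\documentclass[12pt]{amsart}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\af}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dga}{\dot\gamma}

\begin{document}
\title[Busemann functions via Hardy's inequality]
{Busemann functions for the N-body problem via Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37J50, 70F10}
\keywords{Busemann function, minimal configuration, Hardy's inequality}

\begin{abstract}
We give a short proof of a theorem of Percino and S\'anchez-Morgado on the
Busemann function of a minimal parabolic homothetic motion. The asymptotic
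behaviour of all its calibrating curves follows from a single lower bound
for the action.
\end{abstract}
\maketitle

\section{Introduction}

Let $E=(\R^d)^N$ be the space of configurations $x=(r_1,\ldots,r_N)$ of
$N\ge2$ bodies with masses $m_i>0$. We give $E$ the inner product with norm
$\|x\|^2=\sum m_i|r_i|^2$, and $D$ denotes the corresponding gradient. The
Newtonian potential and the Lagrangian,
\[U(x)=\sum_{i<j}\frac{m_im_j}{|r_i-r_j|},\qquad
L(x,v)=\frac12\|v\|^2+U(x),\]
are continuous with values in $]0,\infty]$. All curves will be absolutely
continuous on compact intervals, and the action of $\ga:[a,b]\to E$ is
$A(\ga)=\int_a^bL(\ga,\dga)\,dt$. The {\em action potential} $\phi(x,y)$ is
the infimum of the actions of the curves from $x$ to $y$, of any duration.
It is symmetric and satisfies the triangle inequality.

\begin{definition}\label{def}
Let $u:E\to\R$ be continuous. A curve $\af:[0,\infty[\,\to E$
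{\em calibrates} $u$ if
\[u(\af(t))-u(\af(0))=A(\af|_{[0,t]})\quad\text{for all }t>0.\]
We call $u$ a (forward) {\em viscosity solution} of
\begin{equation}\label{hj}
\|Du(x)\|^2=2U(x)
\end{equation}
if, for every $C^1$ function $\psi$, one has $\|D\psi\|^2\le2U$ at the local
minima of $u-\psi$ and $\|D\psi\|^2\ge2U$ at its local maxima. Equivalently,
$-u$ is a solution of $\|Dv\|^2-2U=0$ in the sense of Crandall and Lions.
\end{definition}

Fix a {\em minimal configuration}, that is, a point $x_0$ at which $U$
attains its minimum $U_0$ on the unit sphere of $E$. By homogeneity,
$U(x)\ge U_0/\|x\|$ for all $x$. The parabolic homothetic motion of $x_0$ is
\[\ga_0(t)=ct^{\frac23}x_0,\qquad c^3=\tfrac92U_0 .\]

We prove the following result of Percino and S\'anchez-Morgado \cite{PS},
with a rate of convergence that holds for every calibrating curve.

\begin{main}
The Busemann function
\[u(x)=\sup_{T>0}\,[\phi(0,\ga_0(T))-\phi(x,\ga_0(T))]
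=\lim_{T\to\infty}[\phi(0,\ga_0(T))-\phi(x,\ga_0(T))]\]
is a viscosity solution of \eqref{hj}. Every $x\in E$ is the initial point
of a curve that calibrates $u$, and every such curve $\af$ satisfies
\begin{equation}\label{asym}
\|\af(t)t^{-\frac23}-cx_0\|=O(t^{-\frac16})\quad\text{as }t\to\infty .
\end{equation}
\end{main}

In the 2013 preprint of \cite{PS} the statement has the factor $t^{-1/3}$ in
place of $t^{-2/3}$. This is a misprint: the proof there ends with
$t^{-2/3}$, and \eqref{asym} excludes any other exponent. The forward sense
in Definition \ref{def} is the one that the argument of \cite{PS} gives. The
remark at the end shows that it cannot be reversed.

The proof in \cite{PS} follows Maderna and Venturelli \cite{MV}. It controls
in turn the duration, the size and the angle of long minimizers, by means of
expansions of the Kepler action and Lambert's theorem. Polimeni and
Terracini \cite{PT} later gave a simpler construction of motions asymptotic
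to $\ga_0$. They minimize a renormalized action on a half line, which is
coercive by Hardy's inequality (see also \cite{BDFT}), and the value function
yields a viscosity solution \cite{BPT}. In that approach the behaviour at
infinity is built into the function space, whereas for the Theorem it has to
be deduced from the definition of $u$.

From \cite{PT} we take the idea of expanding the action around $\ga_0$ and
applying Hardy's inequality. The pointwise bound \eqref{tangent} appears in
Wu \cite[proof of Lemma 2.2]{W}, where it serves to construct motions and to
prove that they minimize in free time. What we add is the observation that,
for curves leaving the origin, the resulting estimate holds with no error
term, whatever the point of $\ga_0$ at which the curve ends and whatever its
duration (Proposition \ref{key}). It therefore passes directly to $u$, and
gives \eqref{asym} in a few lines. The remaining steps are standard weak KAM
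arguments (compare \cite{M,MV2}), which we give in full. We need neither the
existence of free time minimizers nor any result on collisions or on the
equations of motion.

\section{Preliminaries}

The only result on the $N$-body problem that we quote is Maderna's H\"older
estimate, which \cite{PS} also uses.

\begin{theorem}[\cite{M}]\label{holder}
For some constant $\eta>0$, the bound $\phi(x,y)\le\eta\|x-y\|^{\frac12}$
holds on $E\times E$.
\end{theorem}

If $\xi:[0,\tau]\to E$ is a curve with $\xi(0)=0$ and $\dot\xi\in L^2$, the
inequalities of Cauchy--Schwarz and Hardy \cite[Theorem 327]{HLP} read
\begin{equation}\label{hardy}
\|\xi(t)\|^2\le t\int_0^t\|\dot\xi\|^2,\qquad
\int_0^\tau\frac{\|\xi(t)\|^2}{t^2}\,dt\le4\int_0^\tau\|\dot\xi\|^2 .
\end{equation}
The choice of $c$ gives
\[\ddot\ga_0=-\frac2{9t^2}\ga_0,\qquad
\frac{U_0}{\|\ga_0\|^3}=\frac2{9t^2},\qquad
A(\ga_0|_{[0,T]})=\frac43c^2T^{\frac13}.\]

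\begin{proposition}\label{key}
Let $\tau,T>0$ be arbitrary and let $\ga:[0,\tau]\to E$ be a curve from $0$
to $\ga_0(T)$. Then
\[A(\ga)\ge A(\ga_0|_{[0,T]})+\frac1{18}\int_0^\tau\|\dga-\dga_0\|^2 .\]
\end{proposition}

\begin{proof}
We may assume that $A(\ga)<\infty$. Then $\xi=\ga-\ga_0$ has $\xi(0)=0$ and
$\dot\xi\in L^2(0,\tau)$. The convex function $s\mapsto s^{-1/2}$ lies above
its tangent at $s=\|\ga_0(t)\|^2$, so for $t>0$
\begin{equation}\label{tangent}
\begin{split}
U(\ga)\ge\frac{U_0}{\|\ga\|}
&\ge\frac{U_0}{\|\ga_0\|}-\frac{U_0}{2\|\ga_0\|^3}\bigl(\|\ga\|^2-\|\ga_0\|^2\bigr)\\
&=U(\ga_0)+\langle\ddot\ga_0,\xi\rangle-\frac{\|\xi\|^2}{9t^2}.
\end{split}
\end{equation}
Adding the kinetic energy, we get
\[L(\ga,\dga)\ge L(\ga_0,\dga_0)+\frac d{dt}\langle\dga_0,\xi\rangle
+\frac12\|\dot\xi\|^2-\frac{\|\xi\|^2}{9t^2}.\]
We integrate over $]0,\tau]$. There is no boundary term at $0$, because
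$\langle\dga_0,\xi\rangle=O(t^{1/6})$ by \eqref{hardy}. Hardy's inequality
gives
\[A(\ga)\ge A(\ga_0|_{[0,\tau]})+\langle\dga_0(\tau),\ga_0(T)-\ga_0(\tau)\rangle
+\Bigl(\frac12-\frac49\Bigr)\int_0^\tau\|\dot\xi\|^2 .\]
The first two terms on the right add up to
\[\tfrac23c^2\bigl(\tau^{\frac13}+T^{\frac23}\tau^{-\frac13}\bigr)
\ge\tfrac43c^2T^{\frac13}=A(\ga_0|_{[0,T]}).\qedhere\]
\end{proof}

In particular $\phi(0,\ga_0(T))=A(\ga_0|_{[0,T]})$, which recovers the known
fact that $\ga_0$ is a free time minimizer \cite{DM}.

\section{Proof of the theorem}

Put
\[u_T(x)=\phi(0,\ga_0(T))-\phi(x,\ga_0(T))=A(\ga_0|_{[0,T]})-\phi(x,\ga_0(T)).\]

\begin{lemma}\label{dom}
As $T\to\infty$, the functions $u_T$ increase to a finite limit $u$, and
\begin{equation}\label{domination}
|u(y)-u(x)|\le\phi(x,y)\le\eta\|x-y\|^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
For $S<T$ we have
$\phi(x,\ga_0(T))\le\phi(x,\ga_0(S))+A(\ga_0|_{[S,T]})$, which says that
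$u_S\le u_T$. The triangle inequality gives $|u_T(y)-u_T(x)|\le\phi(x,y)$.
Since $u_T(0)=0$, the limit is finite, and \eqref{domination} follows from
Theorem \ref{holder}.
\end{proof}

\begin{lemma}\label{exist}
Every $x\in E$ is the initial point of a curve that calibrates $u$.
\end{lemma}

\begin{proof}
Choose curves $y_n:[0,\tau_n]\to E$ from $x$ to $\ga_0(n)$ with
$A(y_n)\le\phi(x,\ga_0(n))+1/n$. The distances $R_n=\|\ga_0(n)-x\|$ tend to
infinity and satisfy
\[R_n^2\le2\tau_nA(y_n)\le2\tau_n(\eta R_n^{1/2}+1),\]
so $\tau_n>1$ for large $n$. Put $A_n=A(y_n|_{[0,1]})$. As $u_n\le u$ and
$u_n(x)\to u(x)$,
\begin{equation}\label{almost}
\begin{split}
A_n\le A(y_n)-\phi(y_n(1),\ga_0(n))&\le u_n(y_n(1))-u_n(x)+1/n\\
&\le u(y_n(1))-u(x)+o(1).
\end{split}
\end{equation}
Since $\|y_n(1)-x\|^2\le2A_n$, inequalities \eqref{domination} and
\eqref{almost} give $A_n\le\eta(2A_n)^{1/4}+o(1)$. Hence $A_n$ is bounded,
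and a subsequence of $y_n|_{[0,1]}$ converges, uniformly and weakly in $H^1$,
to a curve $\af$ with $\af(0)=x$. The kinetic part of the action is weakly
lower semicontinuous and Fatou's lemma applies to the potential part, so
\eqref{almost} yields
\[A(\af|_{[0,1]})\le u(\af(1))-u(x).\]

Repeating the construction from $\af(1)$, then from $\af(2)$, and so on, we
extend $\af$ to $[0,\infty[$ with $A(\af|_{[0,k]})\le u(\af(k))-u(x)$ for all
integers $k\ge1$. By \eqref{domination}, on each of the intervals $[0,t]$ and
$[t,k]$ the increment of $u\circ\af$ is at most the action. So equality holds
on both, and $\af$ calibrates $u$.
\end{proof}

\begin{lemma}\label{visc}
The function $u$ is a viscosity solution of \eqref{hj}.
\end{lemma}

\begin{proof}
Suppose that $u-\psi$ has a local minimum at $x$. We may assume that
$U(x)<\infty$. With $v=D\psi(x)$ and $t>0$ small, \eqref{domination} gives
\[\psi(x+tv)-\psi(x)\le u(x+tv)-u(x)\le\int_0^tL(x+sv,v)\,ds .\]
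Dividing by $t$ and letting $t\to0$, we obtain $\|v\|^2\le2U(x)$.

Suppose now that $u-\psi$ has a local maximum at $x$, and let $\af$ be a
calibrating curve from $x$. For small $t>0$,
\[\int_0^t\Bigl(\frac12\|\dot\af\|^2+U(\af)\Bigr)\le\psi(\af(t))-\psi(x)
\le\int_0^t\Bigl(\frac12\|\dot\af\|^2+\frac12\|D\psi(\af)\|^2\Bigr).\]
We cancel the kinetic terms, divide by $t$ and let $t\to0$, to get
$2U(x)\le\|D\psi(x)\|^2$.
\end{proof}

It remains to prove \eqref{asym}.

\begin{proposition}
If $\af$ calibrates $u$, then $\|\af(t)-\ga_0(t)\|=O(t^{\frac12})$ as
$t\to\infty$.
\end{proposition}

\begin{proof}
Take a curve $\be:[0,b]\to E$ of finite action from $0$ to $x=\af(0)$. Let
$\ga$ be $\be$ followed by $\af$, so that $\ga(b+s)=\af(s)$ for $s\ge0$. Fix
$t>b$ and $T>0$, and apply Proposition \ref{key} to $\ga|_{[0,t]}$ followed
by an arbitrary curve from $\ga(t)$ to $\ga_0(T)$. Keeping only the part of
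the integral over $[0,t]$ and taking the infimum over the second curve, we
find
\[u_T(\ga(t))+\frac1{18}\int_0^t\|\dga-\dga_0\|^2\le A(\ga|_{[0,t]})
=A(\be)+u(\ga(t))-u(x).\]
When $T\to\infty$ the terms at $\ga(t)$ cancel, leaving
\[\int_0^t\|\dga-\dga_0\|^2\le K:=18\,(A(\be)-u(x)).\]
Hence $\|\ga(t)-\ga_0(t)\|\le\sqrt{Kt}$ by \eqref{hardy}. This proves the
claim, because $\af(t)=\ga(t+b)$ and $\ga_0(t+b)-\ga_0(t)\to0$.
\end{proof}

Division by $t^{2/3}$ gives \eqref{asym} and completes the proof of the
Theorem.

\begin{remark}
Since \eqref{domination} also holds for $-u$, the first half of the proof of
Lemma \ref{visc} shows that $\|D\psi\|^2\le2U$ at the local maxima of
$u-\psi$ as well. Thus $u$ is a subsolution of \eqref{hj} in either sign
convention. However, $\|D\psi\|^2\ge2U$ can fail at local minima.

To see this, take two bodies in the complex plane, with $r_2-r_1>0$ at $x_0$.
Moving the center of mass a fixed distance in time $\tau$ costs $O(1/\tau)$,
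so $u$ depends only on $r_2-r_1=\zeta^2$. The action potential of the
relative motion is the distance of the Jacobi metric, which is a multiple of
the flat metric $|d\zeta|^2$ modulo $\zeta\mapsto-\zeta$. Therefore $u$ is a
positive multiple of $|\operatorname{Re}\zeta|$ (compare \cite[Section 4]{M}).
It has a minimum at $-x_0$, where $\psi=0$ gives $\|D\psi\|^2<2U$.
\end{remark}

\begin{thebibliography}{BDFT}

\bibitem[BPT]{BPT} D. Berti, D. Polimeni, S. Terracini,
{\em On the regularity of solutions to the Hamilton-Jacobi equations for the
$N$-body problem}, arXiv:2507.19170.

\bibitem[BDFT]{BDFT} A. Boscaggin, W. Dambrosio, G. Feltrin, S. Terracini,
{\em Parabolic orbits in Celestial Mechanics: a functional-analytic
approach}, Proc. London Math. Soc. {\bf 123} (2021); arXiv:1903.07849.

\bibitem[DM]{DM} A. da Luz, E. Maderna,
{\em On the free time minimizers of the Newtonian $N$-body problem},
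Math. Proc. Cambridge Philos. Soc. {\bf 156} (2014), 209--227.

\bibitem[HLP]{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya,
{\em Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[M]{M} E. Maderna,
{\em On weak KAM theory for $N$-body problems},
Ergodic Theory Dynam. Systems {\bf 32} (2012), 1019--1041.

\bibitem[MV]{MV} E. Maderna, A. Venturelli,
{\em Globally minimizing parabolic motions in the Newtonian $N$-body
problem}, Arch. Ration. Mech. Anal. {\bf 194} (2009), 283--313.

\bibitem[MV2]{MV2} E. Maderna, A. Venturelli,
{\em Viscosity solutions and hyperbolic motions: a new PDE method for the
$N$-body problem}, Ann. of Math. {\bf 192} (2020), 499--550.

\bibitem[PS]{PS} B. Percino, H. S\'anchez-Morgado,
{\em Busemann functions for the $N$-body problem},
Arch. Ration. Mech. Anal. {\bf 213} (2014), 981--991; arXiv:1308.5428.

\bibitem[PT]{PT} D. Polimeni, S. Terracini,
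{\em On the existence of minimal expansive solutions to the $N$-body
problem}, Invent. Math. {\bf 238} (2024); arXiv:2310.06360.

\bibitem[W]{W} Y. Wu,
{\em Rigidity and existence of profiled expansive solutions of the $N$-body
problem with homogeneous potentials}, arXiv:2611.11945.

\end{thebibliography}
\end{document}
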